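\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assum}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ent}{\mathsf h}
\newcommand{\Gs}{\mathrm G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Large deviations for the largest eigenvalue of\\ sub-Gaussian matrices with variance profiles}
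\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a large deviation principle for the largest eigenvalue of real symmetric and complex Hermitian matrices with independent sub-Gaussian entries and a variance profile. Earlier results for these matrices require sharp sub-Gaussian entries. We remove this requirement and keep only a regularity condition, which allows every bounded real law. Examples include inhomogeneous random graphs, sample covariance matrices and diagonal deformations of Wigner matrices. The rate function is given by an explicit variational formula, and in general it depends on the laws of the entries and not only on their variances.
\end{abstract}

\section{Introduction}

The empirical measure of a Wigner matrix converges to the semicircle law \cite{Wig}, and its largest eigenvalue converges to the edge of that law \cite{FK}. When the variance of an entry depends on its position, the semicircle law is replaced by a measure determined by a Dyson equation \cite{Gir,AEK}. This paper concerns the exponentially small probability that the largest eigenvalue lies away from the edge.

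For the Gaussian Orthogonal Ensemble this probability can be computed from the joint law of the eigenvalues \cite{BDG}. For tails heavier than Gaussian it is governed by a few large entries \cite{Aug}. Guionnet and Husson \cite{GH} introduced tilts by spherical integrals and showed that the Gaussian rate function persists for \emph{sharp} sub-Gaussian entries, whose Laplace transform is dominated by that of the Gaussian variable with the same variance. Their result has been extended in two directions.

The first direction keeps sharpness and adds structure. Husson \cite{Hus} treated continuous and piecewise constant variance profiles, provided that an auxiliary optimization problem has a maximizer depending continuously on a parameter. Ducatez, Guionnet and Husson \cite{DGH} removed this condition. Deformed Wigner matrices and generalized sample covariance matrices are studied in \cite{McK,HM,BG}, and Gaussian models with correlated entries in \cite{GHR1,GHR2}. All these works require Gaussian or sharp sub-Gaussian entries. This is a strong restriction. For instance, it forces the third moment to vanish, so it fails for every centered Bernoulli law with parameter in $(0,1)\setminus\{1/2\}$.

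The second direction drops sharpness and keeps the variance constant. After partial results by Augeri, Guionnet and Husson \cite{AGH}, Cook, Ducatez and Guionnet \cite{CDG} proved a full large deviation principle for real Wigner matrices with i.i.d.\ entries. They assume that the log-Laplace transform $\Lambda$ of the entries has a bounded second derivative. They also impose two conditions on $\Lambda(\xi)/\xi^2$, which concern its behaviour at $\pm\infty$ and the location of its supremum. They show that the top eigenvector may localize, and that the rate function then depends on the law of the entries.

We treat variance profiles and non-sharp entries together. The entries may be real or complex, their law may vary with their position, and a deterministic diagonal matrix may be added. For real Wigner matrices with i.i.d.\ sub-Gaussian entries, our only condition is that $\Lambda(\xi)/\xi^2$ has a limit at $+\infty$ and a possibly different limit at $-\infty$. The theorem therefore also extends the large deviation principle of \cite{CDG} when the profile is constant.

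Several ideas come from the papers above. Tilting in a random rank-one direction goes back to \cite{GH}. Adapting the tilt to information about the top eigenvector is due to \cite{CDG} and was used for profiles in \cite{DGH}. From \cite{CDG} we also take the separation of the coordinates of this vector by size, and the use of an intermediate value argument in place of the computation of an outlier. The new ingredient is to replace spherical integrals by explicit test vectors $g+\theta v$. Here $v$ stands for the top eigenvector, and $g$ is a Gaussian vector whose variances solve the Dyson equation. The upper bound becomes an application of Jensen's inequality. Since $\theta\mapsto g+\theta v$ is already a continuous path, the lower bound needs no continuous choice of optimizers. The entropic cost of the tilt is the mutual information of a scalar Gaussian channel.

Section \ref{s:rate} defines the rate function, and Section \ref{s:scheme} reduces the main theorem to an upper and a lower bound. Section \ref{s:annealed} computes the limit of the Laplace transform of the matrix in rank-one directions. The two bounds are proved in Sections \ref{s:upper} and \ref{s:lower}. Section \ref{s:gauss} treats sharp entries and compares our rate function with the Gaussian one. The appendix contains a concentration estimate.

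\subsection{Variance profiles}

Let $T$ be a compact metric space and $\alpha$ a probability measure on $T$ with full support. Each index $i\le N$ has a \emph{type} $t_i=t_i^N\in T$, and we assume that $N^{-1}\sum_i\delta_{t_i}\to\alpha$ weakly. A variance profile is a continuous symmetric function $\sigma:T^2\to[0,\infty)$. We also fix a continuous function $d:T\to\R$, which may be zero.

The continuous profiles of \cite{Hus} correspond to $T=[0,1]$ and $t_i=i/N$, and the piecewise constant ones to finite $T$. For the piecewise continuous profiles of \cite{DGH}, take for $T$ a finite disjoint union of closed intervals.

\subsection{The matrix model}

Let $\K=\R$ if $\beta=1$ and $\K=\C$ if $\beta=2$. Let $(a_{ij})_{1\le i\le j\le N}$ be independent centered $\K$-valued variables, whose laws may depend on $i,j,N$. The $a_{ii}$ are real, and $a_{ji}=\bar a_{ij}$. We study the matrix
\[
X_N(i,j)=d(t_i)\mathbf 1_{i=j}+\frac{a_{ij}}{\sqrt N}.
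\]
For $\xi\in\K$ put
\[
L_{ij}(\xi)=\frac2\beta\log\E e^{\beta\Re(\bar\xi a_{ij})}\quad(i\ne j),\qquad
L_{ii}(\xi)=\frac4\beta\log\E e^{\beta\Re(\xi)a_{ii}/2}.
\]
With this normalization, $L_{ij}(\xi)=\E|a_{ij}|^2\,|\xi|^2$ for a real or circular complex Gaussian entry off the diagonal.

\begin{assum}\label{A1}
There is a constant $K$ such that $L_{ij}(\xi)\le K|\xi|^2$ for all $N,i,j,\xi$.
\end{assum}

Let $\widehat\K$ be the compactification of $\K$ by one point at infinity in each direction, so that $\widehat\R=[-\infty,+\infty]$. For $\xi\ne0$, we write $\infty\xi$ for the point at infinity in the direction of $\xi$.

\begin{assum}\label{A2}
There are continuous functions $\kappa:T^2\times\widehat\K\to\R$ and $\kappa_\Delta:T\to\R$ with the following properties.
\begin{enumerate}
\item[(i)] $\max_{i\ne j}\sup_{\xi\ne0}\big||\xi|^{-2}L_{ij}(\xi)-\kappa(t_i,t_j,\xi)\big|\to0$ as $N\to\infty$.
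\item[(ii)] $\max_i|\xi^{-2}L_{ii}(\xi)-\kappa_\Delta(t_i)|\to0$ as $N\to\infty$ and $\xi\to+\infty$ jointly.
\item[(iii)] The functions $L^\infty(s,t,\xi)=\kappa(s,t,\infty\xi)|\xi|^2$ satisfy, with a uniform constant $C$,
\[
L^\infty(s,t,\xi+\xi')+L^\infty(s,t,\xi-\xi')-2L^\infty(s,t,\xi)\le C|\xi'|^2 .
\]
\end{enumerate}
The variance profile is then defined by $\sigma^2(s,t)=\kappa(s,t,0)$.
\end{assum}

Condition (iii) is automatic when $\beta=1$, since $L^\infty$ is then quadratic on each half-line. Letting $\xi\to0$ in (i) gives
\begin{equation}\label{e:var}
\max_{i\ne j}\Big(\big|\E|a_{ij}|^2-\sigma^2(t_i,t_j)\big|+\mathbf 1_{\beta=2}\,|\E a_{ij}^2|\Big)\longrightarrow0 .
\end{equation}

\subsection{Statement of the results}

Let $\mu$ be the limit of the empirical measure of $X_N$, and $r$ the right edge of its support. These objects and the functions $I$ and $I^\Gs$ below are described in Section \ref{s:rate}.

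\begin{theo}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, $\lmax(X_N)$ satisfies a large deviation principle with speed $N$ and the good rate function $I$ of \eqref{e:I}. That is, for every closed $F\subset\R$ and every open $O\subset\R$,
\[
\limsup_{N\to\infty}\frac1N\log\Pp[\lmax(X_N)\in F]\le-\inf_FI,\qquad
\liminf_{N\to\infty}\frac1N\log\Pp[\lmax(X_N)\in O]\ge-\inf_OI .
\]
The function $I$ is infinite on $(-\infty,r)$, non-decreasing on $[r,\infty)$, and vanishes only at $r$.
\end{theo}

Call a centered real sub-Gaussian variable $W$ \emph{regular} if $\xi^{-2}\log\E e^{\xi W}$ has limits at $+\infty$ and at $-\infty$. Bounded variables are regular, with both limits equal to zero. Call a centered complex variable regular if $\E W^2=0$ and either $W$ is bounded or its real and imaginary parts are independent and regular.

\begin{cor}\label{cor}
The largest eigenvalue of each of the following matrices satisfies a large deviation principle with speed $N$ and a good rate function.
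\begin{enumerate}
\item $X_N$ with $a_{ij}=\Sigma_N(i,j)W_{ij}$, where $\Sigma_N\ge0$ is symmetric and $\max_{i,j}|\Sigma_N(i,j)-\sigma(t_i,t_j)|\to0$. The $W_{ij}$, $i<j$, are i.i.d.\ and regular with variance one, and their law is invariant under conjugation. The $W_{ii}$ are i.i.d., real and regular.
\item $\pm N^{-1/2}(M_N-\E M_N)$, where $M_N$ is the adjacency matrix of the random graph in which the edges $\{i,j\}$, $i\neq j$, are present independently with probabilities $p(t_i,t_j)$. Here $p:T^2\to[0,1]$ is continuous and symmetric.
\item $N^{-1}ZZ^*$, where $Z$ is an $n\times(N-n)$ matrix with i.i.d.\ regular real or complex entries, and $n/N$ has a limit in $(0,1)$.
\end{enumerate}
\end{cor}

\begin{proof}
For a regular $W$, the function $\kappa_W(\xi)=\frac2\beta|\xi|^{-2}\log\E e^{\beta\Re(\bar\xi W)}$ extends continuously to $\widehat\K$, and its values at infinity satisfy (iii). The map $(u,\xi)\mapsto u^2\kappa_W(u\xi)$, extended by $0$ at $u=0$, is continuous on $[0,\infty)\times\widehat\K$. This gives Assumption \ref{A2} in the first case. In the second case the entries are uniformly bounded and their law is continuous in the types, so $\kappa$ is continuous and vanishes at infinity. In the third case, apply Theorem \ref{main} with $T=\{1,2\}$ to $X_N=N^{-1/2}\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$. Then use $\lmax(N^{-1}ZZ^*)=\lmax(X_N)^2$ and the contraction principle.
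\end{proof}

Sharp entries need not satisfy Assumption \ref{A2}, but the same proof applies to them.

\begin{theo}\label{sharp}
Suppose that Assumption \ref{A1} and \eqref{e:var} hold for some variance profile $\sigma$. Suppose also that $L_{ij}(\xi)\le(\sigma^2(t_i,t_j)+o(1))|\xi|^2$, uniformly in $i,j,\xi$. Then the conclusion of Theorem \ref{main} holds with the rate function $I^\Gs$ of \eqref{e:IG}, which depends only on $\beta,\alpha,\sigma$ and $d$.
\end{theo}

For $\beta=1$ and $d=0$ this is the theorem of \cite{DGH}, and it contains the main theorem of \cite{Hus}. We include it to show that the method loses nothing in the sharp case. Our last result locates the transition between Gaussian and non-Gaussian behaviour, which was found for Wigner matrices in \cite{AGH,CDG}.

\begin{theo}\label{compare}
Under Assumptions \ref{A1} and \ref{A2} we have $I\le I^\Gs$. Moreover:
\begin{enumerate}
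\item If $T$ is finite and no row of $\sigma$ vanishes identically, then $I=I^\Gs$ in a neighbourhood of $r$.
\item If $\kappa(t,t,\xi)>\max\sigma^2>0$ for some $t\in T$ and $\xi>0$, then $I(x)<I^\Gs(x)$ for all large $x$.
\end{enumerate}
\end{theo}

\begin{rem}
Assumption \ref{A1} and \eqref{e:var} alone do not imply a large deviation principle. Take $d=0$ and Rademacher entries off the diagonal. Let $b_1$ be a large multiple of $4$ and $b_{k+1}=b_k^2$. Let each $a_{ii}$ take the values $\pm b_k$ with probability $e^{-\eps b_k^2}/2$ each, and the value $0$ otherwise. Along $N=b_k^2/16$ we have $\Pp[\lmax\ge4]\ge e^{-16\eps N}/2$. Along $N=b_k^3$, the diagonal of $X_N$ is bounded by $N^{-1/6}$ outside an event of superexponentially small probability. Hence $\Pp[\lmax>3]\le e^{-cN}$ along this sequence, with $c>0$ independent of $\eps$. For $16\eps<c$, no rate function is compatible with both estimates.
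\end{rem}

Throughout, $\langle y,y'\rangle=y^*y'$ and $|y|_N^2=N^{-1}\sum_i|y_i|^2$ for $y,y'\in\K^N$. A standard Gaussian $\gamma$ is a centered Gaussian variable in $\K$ with $\E|\gamma|^2=1$, circular if $\beta=2$. Constants $c,C>0$ do not depend on $N$ and may change from line to line.

\section{The rate function}\label{s:rate}

\subsection{The Dyson equation}

We identify a function $u$ on $T$ with the measure $u\,d\alpha$. For measures $\phi,\psi$ on $T$ we write $S\psi(t)=\int\sigma^2(t,s)\,d\psi(s)$ and $\langle\phi,S\psi\rangle=\int S\psi\,d\phi$. By \cite[Theorem 2.1]{AEK}, there are probability measures $(\mu_t)_{t\in T}$, supported in a common compact interval, whose Stieltjes transforms $m_z(t)=\int(z-\lambda)^{-1}d\mu_t(\lambda)$ solve
\begin{equation}\label{e:dyson}
\frac1{m_z}=z-d-Sm_z\qquad(\Im z>0).
\end{equation}
Expanding at infinity shows that the moments $c_k(t)$ of $\mu_t$ satisfy
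\begin{equation}\label{e:moments}
c_0=1,\qquad c_{k+1}=d\,c_k+\sum_{l=0}^{k-1}c_l\,Sc_{k-1-l}.
\end{equation}
Hence $t\mapsto\mu_t$ is weakly continuous. Put $\mu=\int\mu_t\,d\alpha(t)$ and $r=\max\supp\mu$. Since $\alpha$ has full support, $\supp\mu_t\subset\supp\mu$ for every $t$. So for real $x>r$ the function $m_x$ is continuous and positive on $T$, and it solves \eqref{e:dyson}. We set
\[
\bar m_x=\int m_x\,d\alpha,\qquad
\zeta(x)=\frac\beta2\Big(\log\frac{2\pi}\beta-\int\log(x-\lambda)\,d\mu(\lambda)\Big).
\]

\begin{lemma}\label{l:dyson}
For $x>r$,
\begin{equation}\label{e:logpot}
\int\log(x-\lambda)\,d\mu(\lambda)=-\int\log m_x\,d\alpha+\frac12\langle m_x,Sm_x\rangle .
\end{equation}
Moreover, there is $c_x\in(0,1]$ such that $\langle u,Su\rangle\le(1-c_x)\int(u/m_x)^2d\alpha$ for all real $u\in L^2(\alpha)$.
\end{lemma}

\begin{proof}
Let $n=-\partial_xm_x>0$. Differentiating \eqref{e:dyson} gives $n/m_x=m_x+m_xSn$. Integrating over $T$, we see that both sides of \eqref{e:logpot} have derivative $\bar m_x$. Both are $\log x+o(1)$ at infinity, so they are equal. Next, the positive function $f=n/m_x$ satisfies $m_xS(m_xf)=f-m_x\le(1-c_x)f$, where $c_x=\inf m_x^2/n>0$. By the Schur test, the operator $m_xSm_x$ has norm at most $1-c_x$ on $L^2(\alpha)$.
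\end{proof}

\subsection{Configurations and their energy}

The Laplace transform of $X_N$ in the direction $yy^*$ is described by
\begin{equation}\label{e:AN}
A_N(y):=\frac2{\beta N}\log\E e^{\frac\beta2\langle y,X_Ny\rangle}
=\frac1N\sum_id(t_i)|y_i|^2+\frac1{2N}\sum_{i,j}L_{ij}\Big(\frac{y_i\bar y_j}{\sqrt N}\Big).
\end{equation}
When $|y|_N$ is bounded, three kinds of coordinates contribute to this sum: those of order $1$, those of order $\sqrt N$, and those in between. We measure the last ones in units of $N^{1/4}$. The next definition records the three kinds.

\begin{defi}
A \emph{configuration} is a triple $\Theta=(\nu,\rho,\omega)$ of measures on $T\times\K$ such that:
\begin{itemize}
\item $\nu$ is a probability measure with first marginal $\alpha$ and $\int|w|^2d\nu(t,w)<\infty$;
\item $\rho$ is a finitely supported non-negative measure on $T\times(\K\setminus\{0\})$;
\item $\omega=\sum_{k=1}^n\delta_{(s_k,w_k)}$, with $n\ge0$ and all $w_k\ne0$.
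\end{itemize}
We put $|\Theta|^2=\int|w|^2d(\nu+\rho+\omega)$, and call $\Theta$ \emph{normalized} if $|\Theta|=1$.
\end{defi}

Besides $L^\infty$, we use the kernels $L(s,t,\xi)=\kappa(s,t,\xi)|\xi|^2$ and $L^0(s,t,\xi)=\sigma^2(s,t)|\xi|^2$. For such a kernel $f$ and measures $\phi,\phi'$ on $T\times\K$, write
\[
f[\phi,\phi']=\iint f(t,t',w\bar w')\,d\phi(t,w)\,d\phi'(t',w').
\]
This expression is symmetric in $\phi,\phi'$, because $\kappa(t,s,\bar\xi)=\kappa(s,t,\xi)$. The energy of a configuration is
\begin{equation}\label{e:A}
\begin{split}
A(\nu,\rho,\omega)={}&\int d(t)|w|^2\,d(\nu+\rho+\omega)+\tfrac12L^0[\nu,\nu]+L^0[\nu,\rho]+\tfrac12L[\rho,\rho]+L[\nu,\omega]\\
&+L^\infty[\rho,\omega]+\tfrac12L^\infty[\omega,\omega]+\frac12\int\big(\kappa_\Delta(t)-\kappa(t,t,+\infty)\big)|w|^4\,d\omega .
\end{split}
\end{equation}

\subsection{Definition of the rate functions}

Fix $x>r$ and a configuration $\Theta$. Let $(\tau,V)$ have law $\nu$, let $\gamma$ be an independent standard Gaussian, and for $\theta\ge0$ put
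\[
G_x=\sqrt{m_x(\tau)}\,\gamma,\qquad Y_{x,\theta}=G_x+\theta V .
\]
Let $\nu_\theta$ be the law of $(\tau,Y_{x,\theta})$, and let $\rho_\theta,\omega_\theta$ be the images of $\rho,\omega$ under $(t,w)\mapsto(t,\theta w)$. We set
\[
A_x(\Theta,\theta)=A(\nu_\theta,\rho_\theta,\omega_\theta).
\]
Given $\tau=t$, the variable $Y_{x,\theta}$ has a density $p_{x,\theta}(\cdot\,|t)$ on $\K$, which is a mixture of Gaussian densities. It is bounded, locally uniformly in $x$, and jointly continuous in $x$, $\theta$ and its argument. The conditional entropy of $Y_{x,\theta}$ is
\[
\ent_x(\nu,\theta)=-\E\log p_{x,\theta}(Y_{x,\theta}|\tau).
\]
By Fatou's lemma it is lower semicontinuous in $\theta$. The difference $\ent_x(\nu,\theta)-\ent_x(\nu,0)$ is the mutual information between $V$ and $Y_{x,\theta}$ given $\tau$. Gaussian laws maximize entropy at a given second moment. So, with $u(t)=\E[|V|^2\,|\,\tau=t]$,
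\begin{equation}\label{e:info}
0\le\ent_x(\nu,\theta)-\ent_x(\nu,0)\le\frac\beta2\int\log\Big(1+\frac{\theta^2u}{m_x}\Big)d\alpha .
\end{equation}
The second inequality is an equality if $V=\sqrt{u(\tau)}\,\gamma'$ for a standard Gaussian $\gamma'$ independent of $\tau$. Define
\begin{equation}\label{e:F}
F_x(\Theta,\theta)=\frac\beta2\Big(x\theta^2|\Theta|^2-A_x(\Theta,\theta)+A_x(\Theta,0)\Big)-\ent_x(\nu,\theta)+\ent_x(\nu,0).
\end{equation}
The rate function is $I(x)=+\infty$ for $x<r$, $I(r)=0$, and for $x>r$
\begin{equation}\label{e:I}
I(x)=\sup_{R>0}I_R(x),\qquad I_R(x)=\inf_{|\Theta|=1}\ \sup_{0\le\theta\le R}F_x(\Theta,\theta).
\end{equation}

We will use a second expression for $F_x$. We have
\[
A_x(\Theta,0)=\int d\,m_x\,d\alpha+\tfrac12\langle m_x,Sm_x\rangle,\qquad \ent_x(\nu,0)=\frac\beta2\int\log\frac{2\pi e\,m_x}\beta\,d\alpha,
\]
and \eqref{e:dyson} gives $x\bar m_x=1+\int d\,m_x\,d\alpha+\langle m_x,Sm_x\rangle$. Together with \eqref{e:logpot}, these identities show that
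\begin{equation}\label{e:F2}
F_x(\Theta,\theta)=\zeta(x)-\ent_x(\nu,\theta)+\frac\beta2\Big(x\big(\bar m_x+\theta^2|\Theta|^2\big)-A_x(\Theta,\theta)\Big).
\end{equation}

Finally we define the Gaussian rate function. For $\psi$ in the set $\mathcal P(T)$ of probability measures on $T$, let $\psi'$ be the density of the part of $\psi$ that is absolutely continuous with respect to $\alpha$. Put
\[
F^\Gs_x(\psi,\theta)=\frac\beta2\Big(\theta^2\int\frac{d\psi}{m_x}-\int\log\Big(1+\frac{\theta^2\psi'}{m_x}\Big)d\alpha-\frac{\theta^4}2\langle\psi,S\psi\rangle\Big).
\]
We set $I^\Gs=I$ on $(-\infty,r]$, and for $x>r$
\begin{equation}\label{e:IG}
I^\Gs(x)=\inf_{\psi\in\mathcal P(T)}\ \sup_{\theta\ge0}F_x^\Gs(\psi,\theta).
\end{equation}
This is the formula of \cite{DGH}, whose parameter is $\widehat\theta=\theta^2/2$.

\subsection{Positivity of the rate function}

Let $\Theta$ be normalized, and let $\psi\in\mathcal P(T)$ be the first marginal of $|w|^2(\nu+\rho+\omega)$. With $u$ as in \eqref{e:info}, the number $p=1-\int u\,d\alpha$ is the mass carried by $\rho$ and $\omega$. We will use the modulus
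\[
\varpi(b)=\sup\{|\kappa(s,t,\xi)-\kappa(s,t,0)|:\ s,t\in T,\ |\xi|\le b\}.
\]
It is continuous, non-decreasing, bounded by $K$, and $\varpi(0)=0$.

\begin{lemma}\label{l:comp}
For $\theta\le1$,
\begin{equation}\label{e:comp}
\frac2\beta F_x(\Theta,\theta)\ge\theta^2\int\frac{d\psi}{m_x}-\int\log\Big(1+\frac{\theta^2u}{m_x}\Big)d\alpha-\frac{\theta^4}2\langle\psi,S\psi\rangle-\theta^2p\,\delta(\theta).
\end{equation}
Here $\delta(\theta)\to0$ as $\theta\to0$, and $\delta$ depends only on $K$, $\varpi$ and an upper bound for $m_x$. If $\kappa\equiv\sigma^2$ and $\kappa_\Delta(t)=\sigma^2(t,t)$, then \eqref{e:comp} holds for all $\theta$ with $\delta=0$. For any $\kappa$, if $\rho=\omega=0$ and $V=\sqrt{u(\tau)}\,\gamma'$, then $F_x(\Theta,\theta)=F^\Gs_x(\psi,\theta)$ for all $\theta$.
\end{lemma}

\begin{proof}
In $A_x(\Theta,\theta)$, replace $L$ and $L^\infty$ by $L^0$ and drop the last integral of \eqref{e:A}. The result is
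\[
A_x(\Theta,0)+\theta^2\int(d+Sm_x)\,d\psi+\frac{\theta^4}2\langle\psi,S\psi\rangle .
\]
By \eqref{e:dyson} and \eqref{e:info}, all the claims follow once we bound the error made in this replacement. There is no error in the two special cases. In general, the terms involving only $\rho$ and $\omega$ contribute at most $CK\theta^4p^2$. Since $|w_k|\le1$, the term $L[\nu_\theta,\omega_\theta]$ contributes at most $\theta^2p\,\E[\varpi(\theta|Y|)|Y|^2]$, where $Y=Y_{x,\theta}$. Now
\[
\E\big[\varpi(\theta|Y|)|Y|^2\big]\le2\,\E\big[\varpi(\theta|Y|)^2\big]^{1/2}\,\E\big[|G_x|^4\big]^{1/2}+2K\theta^2 .
\]
This tends to $0$ uniformly in $\Theta$, because $\E|\theta Y|^2\le\theta^2(\bar m_x+1)$.
\end{proof}

\begin{lemma}\label{l:pos}
For every $x>r$ we have $I_1(x)>0$.
\end{lemma}

\begin{proof}
Let $\varphi=\theta^2u/m_x$, $u_1=u\mathbf 1_{\varphi\le c_x/2}$ and $p_1=1-\int u_1\,d\alpha\ge p$. Where $\varphi\le c_x/2$ we have $\varphi-\log(1+\varphi)\ge(1-c_x/2)\varphi^2/2$. Elsewhere we have $\varphi-\log(1+\varphi)\ge c\varphi$. Lemma \ref{l:dyson} gives $\langle\psi,S\psi\rangle\le(1-c_x)\int(u_1/m_x)^2d\alpha+2Kp_1$. Inserting these bounds in \eqref{e:comp}, we obtain
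\[
\frac2\beta F_x(\Theta,\theta)\ge\frac{c_x\theta^4}4\int\Big(\frac{u_1}{m_x}\Big)^2d\alpha+\theta^2p_1\big(c-K\theta^2-\delta(\theta)\big).
\]
The integral is at least $(1-p_1)^2/\max m_x^2$. For a small fixed $\theta$, the right-hand side is therefore bounded below by a positive constant independent of $\Theta$.
\end{proof}

\section{Scheme of the proof}\label{s:scheme}

\subsection{Exponential tightness and the bulk of the spectrum}

\begin{lemma}\label{l:tight}
Under Assumption \ref{A1}, $\Pp[\|X_N\|>M]\le e^{-cM^2N}$ for all $N$ and all large $M$.
\end{lemma}

\begin{proof}
Let $X_N^0=X_N-\E X_N$ and let $e$ be a unit vector. By \eqref{e:AN},
\[
\E\exp\big(\pm\tfrac{\beta Nb}2\langle e,X_N^0e\rangle\big)\le\exp(\beta KNb^2/4)\qquad(b\geq0).
\]
Hence $\Pp[|\langle e,X_N^0e\rangle|\ge M]\le2e^{-\beta NM^2/(4K)}$. The unit sphere has a $1/4$-net with at most $9^{\beta N}$ points, and $\|X^0_N\|$ is at most twice the maximum of $|\langle e,X_N^0e\rangle|$ over this net. A union bound concludes.
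\end{proof}

The next lemma is proved in the appendix.

\begin{lemma}\label{l:bulk}
Under Assumption \ref{A1} and \eqref{e:var}, there are Borel sets $\mathcal G_N$ of self-adjoint matrices such that $N^{-1}\log\Pp[X_N\notin\mathcal G_N]\to-\infty$ and, for every bounded continuous $f:\R\to\R$,
\[
\sup_{H\in\mathcal G_N}\frac1N\sum_i\Big|f(H)_{ii}-\int f\,d\mu_{t_i}\Big|\longrightarrow0 .
\]
In particular, $N^{-1}\Tr f(H)\to\int f\,d\mu$ uniformly on $\mathcal G_N$.
\end{lemma}

\subsection{Large deviation upper and lower bounds}

From here to the end of Section \ref{s:lower}, Assumptions \ref{A1} and \ref{A2} are in force. We write $\lmax$ for $\lmax(X_N)$.

\begin{theo}\label{t:upper}
For $x>r$, $R>0$ and $\delta\ge0$,
\[
\limsup_{N\to\infty}\frac1N\log\Pp[\lmax\ge x-\delta]\le-I_R(x)+2\beta R^2\delta .
\]
\end{theo}

\begin{theo}\label{t:lower}
For $r<x_1<x_2<x$,
\[
\liminf_{N\to\infty}\frac1N\log\Pp[x_1<\lmax<x_2]\ge-I(x).
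\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that for every $x\in\R$,
\begin{equation}\label{e:weak}
\lim_{\delta\downarrow0}\liminf_{N\to\infty}\frac1N\log\Pp[|\lmax-x|<\delta]=\lim_{\delta\downarrow0}\limsup_{N\to\infty}\frac1N\log\Pp[|\lmax-x|<\delta]=-I(x).
\end{equation}
For $x>r$ this follows from the two theorems above, letting first $\delta\to0$ and then $R\to\infty$ in the upper bound. For $x<r$ it follows from Lemma \ref{l:bulk}, since $\mu$ charges every neighbourhood of $r$. Lemma \ref{l:bulk}, Theorem \ref{t:upper} and Lemma \ref{l:pos} show that $\lmax\to r$ in probability, which gives \eqref{e:weak} at $x=r$.

Equation \eqref{e:weak} implies that $I$ is lower semicontinuous and governs a weak large deviation principle \cite[Theorem 4.1.11]{DZ}. By Lemma \ref{l:tight} and \cite[Lemma 1.2.18]{DZ}, the principle is a full one and $I$ is good. Finally, if $r<x'<x$, applying Theorem \ref{t:lower} to small intervals around $x'$ gives $I(x')\le I(x)$.
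\end{proof}

\section{Asymptotics of the annealed Laplace transform}\label{s:annealed}

A convex function $f$ on $\K$ with $0\le f(\xi)\le K|\xi|^2$ satisfies
\begin{equation}\label{e:convex}
|f(\xi)-f(\xi')|\le4K(|\xi|+|\xi'|)|\xi-\xi'| .
\end{equation}
This applies to the $L_{ij}$, and hence to their limits $L$, $L^0$ and $L^\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:lip}
|A_N(y)-A_N(y')|\le C(1+|y|_N+|y'|_N)^3|y-y'|_N .
\end{equation}
For the same reason, $\theta\mapsto A_x(\Theta,\theta)$ is Lipschitz on $[0,R]$, uniformly over $|\Theta|\le2$.

\begin{prop}\label{p:annealed}
Fix $x>r$, $R>0$, $\eta\in[0,1]$ and a configuration $(\nu,0,\omega)$ with $\omega=\sum_{k\le n}\delta_{(s_k,w_k)}$. For each $N$, let $v,g\in\K^N$ be deterministic vectors, and let $J_1,J_2,J_3$ be a partition of $\{1,\dots,N\}$. Assume that $|v|_N\to1$ and that:
\begin{enumerate}
\item[(a)] $N^{-1}\sum_i\delta_{(t_i,v_i,g_i)}$ converges weakly to the law of $(\tau,V,G_x)$, $|g|_N^2\to\bar m_x$, and $N^{-1}\sum_{i\in J_1}|v_i|^2\to\E|V|^2$;
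\item[(b)] $\min_{i\in J_2}|v_i|\to\infty$ and $\limsup_N\max_{i\in J_2}|v_i|/\sqrt N\le\eta$ (there is no condition if $J_2$ is empty);
\item[(c)] $J_3=\{i_1,\dots,i_n\}$ and $(t_{i_k},v_{i_k}/\sqrt N)\to(s_k,w_k)$ for each $k$.
\end{enumerate}
Put $\rho_N=N^{-1/2}\sum_{i\in J_2}\delta_{(t_i,N^{-1/4}v_i)}$ and $\Theta_N=(\nu,\rho_N,\omega)$. Then $|\Theta_N|\to1$, and $|g+\theta v|_N^2\to\bar m_x+\theta^2$ uniformly in $\theta\in[0,R]$. Moreover,
\[
\limsup_{N\to\infty}\sup_{0\le\theta\le R}\big|A_N(g+\theta v)-A_x(\Theta_N,\theta)\big|\le\Delta(\eta).
\]
The bound $\Delta(\eta)$ does not depend on $\omega$, $v$, $g$ or the partition, and $\Delta(\eta)\to\Delta(0)=0$ as $\eta\to0$.
\end{prop}

\begin{proof}
By (a), the families $(|g_i|^2)_{i\le N}$ and $(|v_i|^2)_{i\in J_1}$ are uniformly integrable under the uniform measure on the indices. By (b), $|J_2\cup J_3|=o(N)$, so $|g\mathbf 1_{J_2\cup J_3}|_N\to0$. The first two claims follow, since $\E[\bar G_xV]=0$.

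For the last claim, the Lipschitz bounds above allow us to fix $\theta>0$ and to replace $g+\theta v$ by $y=g\mathbf 1_{J_1}+\theta v$. Put $\pi_i=|y_i|^2/N$ and $\xi_{ij}=y_i\bar y_j/\sqrt N$. By (a), $\max_{J_1}\pi_i\to0$ and
\begin{equation}\label{e:J1}
\sum_{i\in J_1}\pi_i\,\delta_{(t_i,y_i)}\longrightarrow|w|^2\nu_\theta\quad\text{weakly}.
\end{equation}
So the first sum in \eqref{e:AN} equals the first term of $A_x(\Theta_N,\theta)$ up to $o(1)$.

By Assumption \ref{A2}(i), the off-diagonal part of $N^{-1}\sum_{i,j}L_{ij}(\xi_{ij})$ equals $\sum_{i\ne j}\pi_i\pi_j\kappa(t_i,t_j,\xi_{ij})+o(1)$. A diagonal term with $i\in J_1\cup J_2$ lies in $[0,K\pi_i^2]$, and $\sum_{J_1\cup J_2}\pi_i^2\le C\eta^2+o(1)$. We may thus replace these terms by $\pi_i^2\kappa(t_i,t_i,\xi_{ii})$, at a total cost $C\eta^2+o(1)$. By Assumption \ref{A2}(ii), the diagonal term with index $i_k$ tends to $\kappa_\Delta(s_k)|\theta w_k|^4$. We now evaluate $\sum\pi_i\pi_j\kappa(t_i,t_j,\xi_{ij})$ block by block.

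\emph{Block $J_1\times J_1$.} By \eqref{e:J1}, all but an arbitrarily small part of the weight is carried by bounded $y_i,y_j$, for which $\xi_{ij}\to0$. The sum tends to $L^0[\nu_\theta,\nu_\theta]$.

\emph{Block $J_1\times J_2$.} For any $\eta'>R\eta$ and large $N$, we have $|\xi_{ij}|\le\eta'|y_i|$. Replacing $\kappa$ by $\sigma^2$ costs at most $C\sum_{J_1}\pi_i\varpi(\eta'|y_i|)$. By \eqref{e:J1}, $\sum_{J_1}\pi_i\sigma^2(t_i,t)$ converges uniformly in $t$. So the sum differs from $L^0[\nu_\theta,(\rho_N)_\theta]$ by at most $C\,\E[\bar Y^2\varpi(R\eta\bar Y)]+o(1)$, where $\bar Y=|G_x|+R|V|$.

\emph{Block $J_2\times J_2$.} The sum is exactly $L[(\rho_N)_\theta,(\rho_N)_\theta]$.

\emph{Block $J_1\times J_3$.} Here $\xi_{ii_k}=y_i(\theta\bar w_k+o(1))$. By \eqref{e:J1}, the sum tends to $L[\nu_\theta,\omega_\theta]$.

\emph{Block $J_2\times J_3$.} Uniformly in $i\in J_2$, we have $|\xi_{ii_k}|\to\infty$, and the direction of $\xi_{ii_k}$ is that of $v_i\bar w_k$ up to $o(1)$. Since $\kappa$ is uniformly continuous on $T^2\times\widehat\K$, the sum is $L^\infty[(\rho_N)_\theta,\omega_\theta]+o(1)$.

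\emph{Block $J_3\times J_3$.} The off-diagonal terms tend to the terms $k\ne l$ of $L^\infty[\omega_\theta,\omega_\theta]$. The last integral in \eqref{e:A} replaces the terms $k=l$ by the diagonal limits found above.

The proposition follows with $\Delta(\eta)=C\eta^2+C\,\E[\bar Y^2\varpi(R\eta\bar Y)]$, which tends to $0$ by dominated convergence.
\end{proof}

\section{Large deviation upper bound}\label{s:upper}

We integrate the tilts against one fixed probability density on $\K^N$, chosen to give enough weight to every empirical distribution of the coordinates.

\begin{lemma}\label{l:code}
There are functions $q_k:T\times\K\to(0,\infty)$, $k\ge1$, with the following properties. Each $q_k(t,\cdot)$ is a probability density. Each $\log q_k$ is continuous and satisfies $|\log q_k(t,w)|\le C_k+|w|$. For all $\nu,x,\theta$,
\[
\sup_k\E\log q_k(\tau,Y_{x,\theta})\ge-\ent_x(\nu,\theta).
\]
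\end{lemma}

\begin{proof}
Let $q_0(w)$ be the probability density proportional to $e^{-|w|}$. Let $(\phi_k)$ be a uniformly dense sequence in $C_c(T\times\K)$, and put $q_k=e^{\phi_k}q_0/Z_k$, where $Z_k(t)=\int e^{\phi_k(t,w)}q_0(w)\,dw$. Write $Y=Y_{x,\theta}$. By Jensen's inequality,
\[
\E\log q_k(\tau,Y)\ge\E\log q_0(Y)+\Big(\E\phi_k(\tau,Y)-\log\int Z_k\,d\alpha\Big).
\]
By the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ}, the supremum over $k$ of the bracket is the relative entropy of $\nu_\theta$ with respect to $\alpha\otimes q_0$. This relative entropy equals $-\ent_x(\nu,\theta)-\E\log q_0(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Consider the probability density $Q_N(y)=\sum_{k\ge1}2^{-k}\prod_iq_k(t_i,y_i)$ on $\K^N$, and define
\[
\Xi_N(H)=\int_{\K^N}Q_N(y)\exp\Big(\frac\beta2\langle y,Hy\rangle-\frac{\beta N}2A_N(y)\Big)dy .
\]
By \eqref{e:AN}, $\E\,\Xi_N(X_N)=1$. Fix $M$. By Markov's inequality and Lemmas \ref{l:tight} and \ref{l:bulk}, it suffices to prove the following statement. If $H=H_N\in\mathcal G_N$ are deterministic matrices, defined along a sequence of values of $N$, with $\|H\|\le M$ and $\lmax(H)\ge x-\delta$, then
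\begin{equation}\label{e:goal}
\liminf_N\frac1N\log\Xi_N(H)\ge I_R(x)-2\beta R^2\delta .
\end{equation}
We start from a subsequence that realizes the lower limit, and extract further subsequences freely. Fix $\eps>0$.

\emph{Step 1: the configuration of the eigenvector.} Let $v$ be a top eigenvector of $H$ with $|v|_N=1$. The measures $N^{-1}\sum_i\delta_{(t_i,v_i)}$ are tight, so we may assume that they converge to some $\nu$. Its first marginal is $\alpha$, and $\E|V|^2\le1$. Choose $\eta>0$ such that $\Delta(\eta)\le\eps$ in Proposition \ref{p:annealed}, applied with $2R$ in place of $R$. By a diagonal argument, there are $b_N\to\infty$ with $b_N\le N^{1/4}$ and $N^{-1}\sum_{|v_i|\le b_N}|v_i|^2\to\E|V|^2$. Put
\[
J_1=\{i:|v_i|\le b_N\},\quad J_2=\{i:b_N<|v_i|\le\eta\sqrt N\},\quad J_3=\{i:|v_i|>\eta\sqrt N\}.
\]
Since $|J_3|\le\eta^{-2}$, we may assume that condition (c) holds for some $\omega$. Condition (b) is clear. Define $\Theta_N$ as in the proposition, so that $|\Theta_N|\to1$.

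If $\widetilde\Theta_N$ is the normalized configuration obtained from $\Theta_N$ by the dilation $w\mapsto w/|\Theta_N|$, then $F_x(\Theta_N,\theta)=F_x(\widetilde\Theta_N,\theta|\Theta_N|)$. Hence for large $N$ there is $\theta_N\in[0,2R]$ with
\begin{equation}\label{e:thetaN}
F_x(\Theta_N,\theta_N)\ge I_R(x)-\eps .
\end{equation}
We may assume that $\theta_N\to\theta$.

\emph{Step 2: a Gaussian test vector.} Let $f:\R\to(0,\infty)$ be continuous, bounded above and away from zero, and equal to $1/(x-\lambda)$ on $\supp\mu$. Let $g=f(H)^{1/2}\gamma$, where $\gamma$ has i.i.d.\ standard Gaussian coordinates. The coordinate $g_i$ has variance $f(H)_{ii}$, and Lemma \ref{l:bulk} gives $N^{-1}\sum_i|f(H)_{ii}-m_x(t_i)|\to0$.

Thus, for bounded Lipschitz $\phi$, the mean of $N^{-1}\sum_i\phi(t_i,v_i,g_i)$ tends to $\E\phi(\tau,V,G_x)$. Its variance is $O(1/N)$ by the Gaussian Poincar\'e inequality. Likewise, $|g|_N^2$ has mean tending to $\bar m_x$ and variance $O(1/N)$. So condition (a) holds in probability, and almost surely along a subsequence.

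Put $y=g+\theta_Nv$. We have $|A_N(y)|\le C(1+|y|_N^4)$, and $|y|_N$ has bounded moments of every order. Proposition \ref{p:annealed} therefore gives
\begin{equation}\label{e:u1}
\E A_N(y)\le A_x(\Theta_N,\theta_N)+\eps+o(1).
\end{equation}

\emph{Step 3: Jensen's inequality.} Let $\ent(y)=\frac{\beta N}2\log\frac{2\pi e}\beta+\frac\beta2\Tr\log f(H)$ be the entropy of $y$. Writing $\Xi_N(H)$ as an expectation over $y$ and applying Jensen's inequality, we get
\begin{equation}\label{e:jensen}
\log\Xi_N(H)\ge\ent(y)+\frac\beta2\E\langle y,Hy\rangle+\E\log Q_N(y)-\frac{\beta N}2\E A_N(y).
\end{equation}
We have $\E\langle y,Hy\rangle=\Tr Hf(H)+N\theta_N^2\lmax(H)$ and $\int\lambda f(\lambda)\,d\mu=x\bar m_x-1$. By Lemma \ref{l:bulk} and the bound $\|H\|\le M$,
\begin{equation}\label{e:u2}
\frac1N\Big(\ent(y)+\frac\beta2\E\langle y,Hy\rangle\Big)\ge\zeta(x)+\frac\beta2\big(x\bar m_x+\theta_N^2(x-\delta)\big)-o(1).
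\end{equation}
The mean of $N^{-1}\sum_i\delta_{(t_i,y_i)}$ converges weakly to $\nu_\theta$ and has bounded second moments. Hence $\liminf N^{-1}\E\log Q_N(y)\ge\E\log q_k(\tau,Y_{x,\theta})$ for every $k$. By Lemma \ref{l:code} and the lower semicontinuity of $\ent_x(\nu,\cdot)$,
\begin{equation}\label{e:u3}
\frac1N\E\log Q_N(y)\ge-\ent_x(\nu,\theta)-o(1)\ge-\ent_x(\nu,\theta_N)-o(1).
\end{equation}
Insert \eqref{e:u1}, \eqref{e:u2} and \eqref{e:u3} in \eqref{e:jensen}, and compare with \eqref{e:F2}. This gives
\[
\frac1N\log\Xi_N(H)\ge F_x(\Theta_N,\theta_N)-\frac\beta2\theta_N^2\delta-\eps-o(1).
\]
Together with \eqref{e:thetaN}, this proves \eqref{e:goal}, since $\eps$ is arbitrary.
\end{proof}

\section{Large deviation lower bound}\label{s:lower}

\subsection{The tilted laws}

For $y\in\K^N$, define the probability measure $\Pp^y$ by
\[
\frac{d\Pp^y}{d\Pp}=\exp\Big(\frac\beta2\langle y,X_Ny\rangle-\frac{\beta N}2A_N(y)\Big).
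\]

\begin{lemma}\label{l:tilt}
Fix $B>0$. The following statements hold uniformly over $|y|_N,|y'|_N\le B$.
\begin{enumerate}
\item[(a)] $\Pp^y[E]\le\Pp[E]^{1/2}\exp(\beta KN|y|_N^4/2)$ for every event $E$.
\item[(b)] $\Pp^y[\lmax|y|_N^2\le A_N(y)-\eps]\le e^{-\beta N\eps/2}$ for every $\eps>0$.
\item[(c)] If $|y-y'|_N\le N^{-3/2}$, the total variation distance between $\Pp^y$ and $\Pp^{y'}$ tends to $0$.
\item[(d)] The variance $\Var^y(\lmax)$ of $\lmax$ under $\Pp^y$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The second moment of the density is $\exp\big(\frac{\beta N}2(A_N(\sqrt2y)-2A_N(y))\big)\le\exp(\beta KN|y|_N^4)$. Apply the Cauchy--Schwarz inequality.

(b) On this event, the density is at most $e^{-\beta N\eps/2}$.

(c) By (a) and Lemma \ref{l:tight}, $\Pp^y[\|X_N\|>M]\to0$ for a large fixed $M$. On $\{\|X_N\|\le M\}$, the bound \eqref{e:lip} gives $|\log(d\Pp^{y'}/d\Pp^y)|\le CN|y-y'|_N\to0$.

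(d) Under $\Pp^y$ the entries remain independent, and $a_{ij}$ is tilted with parameter $\xi_{ij}=y_i\bar y_j/\sqrt N$, where $|\xi_{ij}|\le B^2\sqrt N$. Let $(a'_{ij})$ be an independent copy of the entries, and let $e$ be a unit top eigenvector of $X_N$. Replacing $a_{ij}$ by $a'_{ij}$ lowers $\lmax$ by at most $2|e_i||e_j||a_{ij}-a'_{ij}|/\sqrt N$. The one-sided Efron--Stein inequality \cite[Theorem 3.1]{BLM} therefore gives
\begin{equation}\label{e:ES}
\Var^y(\lmax)\le\frac4N\,\E^y\max_{i\le j}|a_{ij}-a'_{ij}|^2 .
\end{equation}
We claim that, uniformly over $i,j$ and $|\xi'|\le\sqrt N$ (with $\xi'$ real if $i=j$),
\begin{equation}\label{e:second}
L_{ij}(\xi_{ij}+\xi')+L_{ij}(\xi_{ij}-\xi')-2L_{ij}(\xi_{ij})\le C|\xi'|^2+o(N).
\end{equation}
For $i\ne j$, Assumption \ref{A2}(i) gives $L_{ij}(\xi)=L^\infty(t_i,t_j,\xi)+o(N)$ uniformly on $|\xi|\le(B^2+1)\sqrt N$, and we apply (iii). For $i=j$ we have $\xi_{ii}\ge0$. If $\xi_{ii}\le|\xi'|$, we use Assumption \ref{A1}. Otherwise the three arguments are non-negative, and we use $L_{ii}(\xi)=\kappa_\Delta(t_i)\xi^2+o(N)$ for $0\le\xi\le(B^2+1)\sqrt N$.

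For $i\ne j$, the left-hand side of \eqref{e:second} is $\frac2\beta\log\E^y\exp\big(\beta\Re(\bar\xi'(a_{ij}-a'_{ij}))\big)$. For $i=j$ the same holds with $\beta/2$ in place of $\beta$. Take $\xi'$ of modulus $\eps\sqrt N$ in each coordinate direction of $\K$, with both signs. For large $N$ we obtain $\E^y\exp(\eps\sqrt N|a_{ij}-a'_{ij}|/2)\le4e^{C\eps^2N}$, and so
\[
\Pp^y\Big[\max_{i\le j}|a_{ij}-a'_{ij}|>b\sqrt N\Big]\le4N^2e^{C\eps^2N-\eps bN/2}\qquad(b>0).
\]
The right-hand side of \eqref{e:ES} is thus at most $C\eps^2+o(1)$, for every $\eps\in(0,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lower}}

We may assume that $I(x)<\infty$. Fix $\eps\in(0,1)$, and put
\[
x_0=\frac{x_1+x_2}2,\qquad E_N=\{x_1<\lmax<x_2\}\cap\{X_N\in\mathcal G_N\}.
\]
We work along a subsequence that realizes $\liminf N^{-1}\log\Pp[E_N]$, and extract further subsequences freely. We will construct a random path of tilts along which $\lmax$ moves from below $x_0$ to above $x_0$.

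\medskip
\emph{Step 1: the endpoints.} Let $R\ge1$, and suppose that $\Theta$ is normalized with $F_x(\Theta,R)\le I(x)+1$. By Jensen's inequality, the right-hand side of \eqref{e:info} at $\theta=R$ is at most $\frac\beta2\log(1+R^2/\min m_x)$. So \eqref{e:F} gives
\[
A_x(\Theta,R)\ge xR^2-C(1+\log R),
\]
with $C$ independent of $\Theta$ and $R$. Since $x>x_2$ and $I_R(x)\le I(x)$, we can choose first a large $R$ and then a normalized $\Theta=(\nu,\rho,\omega)$ such that
\begin{equation}\label{e:end}
\sup_{0\le\theta\le R}F_x(\Theta,\theta)\le I(x)+\eps,\qquad A_x(\Theta,R)>x_2(\bar m_x+R^2).
\end{equation}
By Theorem \ref{t:upper} and Lemma \ref{l:pos}, there is $c_0>0$ such that $\Pp[\lmax>x_0]\le e^{-c_0N}$ for large $N$. Choose $z_0>x$ with $\beta K\bar m_{z_0}^2<c_0$. Let $\Gamma$ be the arc from $(z_0,0)$ to $(x,R)$ given by
\[
\Gamma=\{(z,0):x\le z\le z_0\}\cup\{(x,\theta):0\le\theta\le R\}.
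\]
Since $F_z(\Theta,0)=0$, we have
\begin{equation}\label{e:arc}
F_z(\Theta,\theta)\le I(x)+\eps\qquad\text{for all }(z,\theta)\in\Gamma .
\end{equation}

\emph{Step 2: the random path.} The measures $N^{-1}\sum_i\delta_{t_i}$ converge to $\alpha$ in Wasserstein distance. An optimal coupling gives probability measures $\alpha_i=\alpha_i^N$ on $T$ with
\[
\frac1N\sum_i\alpha_i=\alpha,\qquad\frac1N\sum_i\int\operatorname{dist}(t_i,t)\,d\alpha_i(t)\to0 .
\]
Let $(\tau_i,V_i)$ be independent with laws $\alpha_i(dt)\nu(dw|t)$, and let $\gamma_i$ be independent standard Gaussians. The average over $i$ of the laws of $(\tau_i,V_i,\gamma_i)$ is exactly the law of $(\tau,V,\gamma)$. By truncation and Chebyshev's inequality, $N^{-1}\sum_i\phi(\tau_i,V_i,\gamma_i)\to\E\phi(\tau,V,\gamma)$ in probability for every integrable $\phi$.

Next we define a vector $v$. For each atom $\delta_{(s_k,w_k)}$ of $\omega$, choose an index $i_k$ with $t_{i_k}\to s_k$, and put $v_{i_k}=\sqrt Nw_k$. These indices form $J_3$. For each atom $b\,\delta_{(s,w)}$ of $\rho$, choose $\lfloor b\sqrt N\rfloor$ indices whose types tend uniformly to $s$, and put $v_i=N^{1/4}w$ for them. These indices form $J_2$. All the indices can be taken distinct, because $\alpha$ has full support. On the remaining set $J_1$, put $v_i=V_i$. For $(z,\theta)\in\Gamma$, define
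\[
y^{z,\theta}_i=\sqrt{m_z(\tau_i)}\,\gamma_i+\theta v_i .
\]

Along a subsequence, the hypotheses of Proposition \ref{p:annealed} hold almost surely with $\eta=0$, for $g=y^{z,0}$ and with any $z\in[x,z_0]$ in place of $x$. Moreover $\rho_N\to\rho$, and these measures are carried by a fixed finite set of values of $w$. So $A_z(\Theta_N,\theta)\to A_z(\Theta,\theta)$. The map $z\mapsto\sqrt{m_z}$ is Lipschitz on $[x,z_0]$ for the uniform norm. Hence, almost surely, $(z,\theta)\mapsto y^{z,\theta}$ is Lipschitz for $|\cdot|_N$, uniformly in $N$. Using \eqref{e:lip}, we conclude that almost surely, uniformly on $\Gamma$,
\begin{equation}\label{e:LLN}
A_N(y^{z,\theta})\to A_z(\Theta,\theta),\qquad|y^{z,\theta}|_N^2\to\bar m_z+\theta^2 .
\end{equation}
Put $B^2=\bar m_x+R^2+1$.

\medskip
\emph{Step 3: crossing the level $x_0$.} Let $\Gamma_N\subset\Gamma$ be a grid of mesh at most $N^{-2}$, with $O(N^2)$ points, which contains both endpoints. Fix a realization for which the conclusions of Step 2 hold, and consider the function
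\[
(z,\theta)\longmapsto\Pp^{y^{z,\theta}}[\lmax>x_0].
\]
At $(z_0,0)$ it tends to $0$, by Lemma \ref{l:tilt}(a) and the choice of $z_0$. At $(x,R)$ it tends to $1$, by Lemma \ref{l:tilt}(b), \eqref{e:end} and \eqref{e:LLN}. By Lemma \ref{l:tilt}(c), its increments between consecutive points of $\Gamma_N$ tend uniformly to $0$.

For large $N$, it therefore takes a value in $[1/3,2/3]$ at some point of $\Gamma_N$. Let $y$ be the corresponding vector. By Lemma \ref{l:tilt}(d), $\lmax$ converges to $x_0$ in $\Pp^y$-probability. By Lemmas \ref{l:tilt}(a) and \ref{l:bulk}, $\Pp^y[X_N\notin\mathcal G_N]\to0$. Hence $\Pp^y[E_N]\to1$.

Let $\mathcal B_N(z,\theta)$ be the deterministic set of all $y\in\K^N$ such that $|y|_N\le B$, $\Pp^y[E_N]\ge1/2$ and
\[
A_N(y)-z|y|_N^2\ge A_z(\Theta,\theta)-z(\bar m_z+\theta^2)-\eps .
\]
We have shown that, with probability tending to one, $y^{z,\theta}\in\mathcal B_N(z,\theta)$ for some $(z,\theta)\in\Gamma_N$. For large $N$ there is thus a deterministic point $(z_N,\theta_N)\in\Gamma_N$ such that
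\begin{equation}\label{e:pigeon}
\operatorname{Prob}\big[y^{z_N,\theta_N}\in\mathcal B_N\big]\ge N^{-3},\qquad\text{where }\mathcal B_N=\mathcal B_N(z_N,\theta_N).
\end{equation}
We may assume that $(z_N,\theta_N)\to(z,\theta)\in\Gamma$.

\medskip
\emph{Step 4: the volume of $\mathcal B_N$.} The coordinates of $y^{z_N,\theta_N}$ are independent. Let $f_i$ be their densities. For $\delta>0$, H\"older's inequality and \eqref{e:pigeon} give
\[
N^{-3(1+\delta)}\le\vol(\mathcal B_N)^\delta\prod_i\int f_i^{1+\delta}.
\]
The densities $f_i$ are uniformly bounded, so the $O(\sqrt N)$ factors with $i\notin J_1$ contribute at most $e^{O(\sqrt N)}$. For $i\in J_1$ we have $f_i=\int p_{z_N,\theta_N}(\cdot\,|t)\,d\alpha_i(t)$. By Jensen's inequality and $\sum_i\alpha_i=N\alpha$,
\[
\frac1N\sum_{i\in J_1}\int f_i^{1+\delta}\le\E\big[p_{z_N,\theta_N}(Y_{z_N,\theta_N}|\tau)^\delta\big].
\]
By dominated convergence, the right-hand side tends to $\E[p_{z,\theta}(Y_{z,\theta}|\tau)^\delta]$. The inequality of arithmetic and geometric means now gives
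\[
\liminf_N\frac1N\log\vol(\mathcal B_N)\ge-\frac1\delta\log\E\big[p_{z,\theta}(Y_{z,\theta}|\tau)^\delta\big].
\]
Since $p_{z,\theta}$ is bounded and the entropy is finite, we may let $\delta\downarrow0$. We obtain
\begin{equation}\label{e:vol}
\liminf_N\frac1N\log\vol(\mathcal B_N)\ge\ent_z(\nu,\theta).
\end{equation}

\emph{Step 5: undoing the tilt.} On $E_N$ we have $z_N-X_N\ge x-x_2>0$. By Fubini's theorem and the Gaussian integral,
\begin{align*}
\int_{\mathcal B_N}e^{\frac{\beta N}2(A_N(y)-z_N|y|_N^2)}\,\Pp^y[E_N]\,dy
&=\E\Big[\mathbf 1_{E_N}\int_{\mathcal B_N}e^{-\frac\beta2\langle y,(z_N-X_N)y\rangle}dy\Big]\\
&\le\Big(\frac{2\pi}\beta\Big)^{\beta N/2}\E\big[\mathbf 1_{E_N}\det(z_N-X_N)^{-\beta/2}\big].
\end{align*}
On $(-\infty,x_2]$, the function $\lambda\mapsto\log(z-\lambda)$ has a bounded continuous minorant that agrees with it on $\supp\mu$. By Lemma \ref{l:bulk}, the right-hand side is therefore at most $\Pp[E_N]e^{N\zeta(z)+o(N)}$. We bound the left-hand side from below using the definition of $\mathcal B_N$ and \eqref{e:vol}. This yields
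\[
\liminf_N\frac1N\log\Pp[E_N]\ge\ent_z(\nu,\theta)+\frac\beta2\Big(A_z(\Theta,\theta)-z(\bar m_z+\theta^2)\Big)-\zeta(z)-\eps .
\]
By \eqref{e:F2} the right-hand side equals $-F_z(\Theta,\theta)-\eps$, which is at least $-I(x)-2\eps$ by \eqref{e:arc}. Since $\eps$ is arbitrary, the theorem follows. \qed

\section{Sharp entries and the Gaussian rate function}\label{s:gauss}

For $x>r$, put $I_R^\Gs(x)=\inf_{\psi\in\mathcal P(T)}\sup_{\theta\le R}F^\Gs_x(\psi,\theta)$.

\begin{lemma}\label{l:IG}
We have $I^\Gs_R(x)\uparrow I^\Gs(x)$ as $R\to\infty$. The infimum defining $I^\Gs_R(x)$ may be restricted to measures that are absolutely continuous with respect to $\alpha$.
\end{lemma}

\begin{proof}
The quantity $-\int\log(1+\theta^2\psi'/m_x)\,d\alpha$ is the relative entropy of $\alpha$ with respect to the finite measure $\alpha+\theta^2\psi/m_x$. It is therefore weakly lower semicontinuous in $\psi$. Thus $\sup_{\theta\le R}F_x^\Gs(\cdot,\theta)$ is an increasing family of lower semicontinuous functions on the compact set $\mathcal P(T)$, and the first claim follows.

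For the second claim, approximate the singular part of $\psi$ weakly by densities $u_n$ of the same mass. This is possible because $\alpha$ has full support. The measures $\psi_n=(\psi'+u_n)\alpha$ converge to $\psi$ and satisfy $\psi_n'\ge\psi'$. Hence $F_x^\Gs(\psi_n,\theta)\le F_x^\Gs(\psi,\theta)+o(1)$, uniformly in $\theta\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\kappa\equiv\sigma^2$ and $\kappa_\Delta(t)=\sigma^2(t,t)$. These are the data of a Gaussian matrix satisfying Assumption \ref{A2}. Let $A_N^\Gs$ be the function \eqref{e:AN} for that matrix. Since $u\le\psi'$, Lemma \ref{l:comp} gives $F_x(\Theta,\theta)\ge F_x^\Gs(\psi,\theta)$. Equality holds when $\rho=\omega=0$ and $V$ is conditionally Gaussian. By Lemma \ref{l:IG} we get $I_R=I_R^\Gs$ and $I=I^\Gs$, and the infimum in \eqref{e:I} may be restricted to configurations with $\rho=\omega=0$.

Lemmas \ref{l:tight} and \ref{l:bulk} apply to $X_N$. In the proof of Theorem \ref{t:upper}, Assumption \ref{A2} is used only to obtain \eqref{e:u1}. That bound still holds, because $A_N(y)\le A_N^\Gs(y)+o(1)|y|_N^4$.

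In the proof of Theorem \ref{t:lower}, choose $\Theta$ with $\rho=\omega=0$. Assumption \ref{A2} is then used in two places. The first is Proposition \ref{p:annealed} with $J_2=J_3=\emptyset$. There we only need $L_{ij}(\xi)/|\xi|^2$ to be bounded, and to be uniformly close to $\sigma^2(t_i,t_j)$ for $i\neq j$, small $\xi$ and large $N$. This follows from Assumption \ref{A1}, \eqref{e:var} and a Taylor expansion. The second is \eqref{e:second}, for $y$ on the path. By uniform integrability, $\max_i|y_i^{z,\theta}|=o(\sqrt N)$ uniformly on $\Gamma$. Hence $|\xi_{ij}|=o(\sqrt N)$, and \eqref{e:second} follows from Assumption \ref{A1} alone. Both bounds therefore hold, and we conclude as in Section \ref{s:scheme}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
The inequality $I\le I^\Gs$ follows from Lemma \ref{l:IG} and the last assertion of Lemma \ref{l:comp}.

\emph{Part 1.} Given $t\in T$, choose $s$ with $\sigma(s,t)>0$. By \eqref{e:dyson} at $s$, we have $\sigma^2(s,t)\alpha(\{t\})m_x(t)\le x-d(s)$. So $m_x$ is bounded above and away from zero, uniformly in $x\in(r,r+1]$. All constants below are uniform in such $x$.

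Since $T$ is finite, every $\psi\in\mathcal P(T)$ has a density $\psi'\le C$. For a normalized configuration we have $\int(\psi'-u)\,d\alpha=p$. So for $\theta\le1$, replacing $u$ by $\psi'$ increases the integral of the logarithm in \eqref{e:comp} by at least $c\theta^2p$. Hence there is $b_0\in(0,1]$ such that $F_x(\Theta,\theta)\ge F^\Gs_x(\psi,\theta)$ whenever $\theta^2\le b_0$.

In the variable $b=\theta^2$,
\[
\partial_bF^\Gs_x(\psi,\sqrt b)=\frac\beta2\,b\,\chi(b),\qquad
\chi(b)=\int\frac{(\psi'/m_x)^2}{1+b\psi'/m_x}\,d\alpha-\langle\psi,S\psi\rangle .
\]
The function $\chi$ is decreasing, and $\chi'\le-c$ on $[0,1]$. If $\chi(b_0)\le0$, the supremum of $F^\Gs_x(\psi,\cdot)$ is attained at some $b\le b_0$. Otherwise $\chi(b)\ge c(b_0-b)$ on $[0,b_0]$, and so $F_x^\Gs(\psi,\sqrt{b_0})\ge c_1$ for a constant $c_1>0$. Therefore $I(x)\ge\min(I^\Gs(x),c_1)$. It remains to show that $I^\Gs(x)\to0$ as $x\downarrow r$.

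The limit $m_r=\lim_{x\downarrow r}m_x$ solves \eqref{e:dyson} at $z=r$, and $\|m_rSm_r\|\le1$ by Lemma \ref{l:dyson}. If this norm were less than $1$, the implicit function theorem would continue $m_z$ analytically to a neighbourhood of $r$, with real values on the real axis. This would contradict $r\in\supp\mu$. By the Perron--Frobenius theorem, there is thus a nonzero $f\ge0$ with $m_rS(m_rf)=f$. Take $\psi'$ proportional to $m_rf$. Then $\chi(0)\ge0$, and $\chi(0)\to0$ as $x\downarrow r$. Since $\chi$ is decreasing and $\chi(b)\le\chi(0)-cb$ on $[0,1]$, we get $\sup_\theta F_x^\Gs(\psi,\theta)\le C\chi(0)^3\to0$.

\emph{Part 2.} Choose $k$ with $\max\sigma^2<k<\kappa(t,t,\xi)$. The function $\ell=L(t,t,\cdot)$ is convex and non-decreasing on $[0,\infty)$. Put $\ell^*(b)=\sup_{\xi'\ge0}(b\xi'-\ell(\xi'))$. There is $b>0$ with $\ell^*(b)<b^2/(4k)$, since otherwise convex duality would give $\ell(\xi)\le k\xi^2$.

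Take $w>0$ with $2w^2=b\,m_x(t)$, and consider the normalized configuration $\Theta=(\alpha\otimes\delta_0,\,w^{-2}\delta_{(t,w)},\,0)$. By \eqref{e:dyson}, for all $\theta\ge0$,
\[
F_x(\Theta,\theta)=\frac\beta2\Big(\frac{\theta^2}{m_x(t)}-\frac{\ell(\theta^2w^2)}{2w^4}\Big)\le\frac{\beta\,\ell^*(b)}{4w^4}\le\frac\beta{4k\,m_x(t)^2}.
\]
Since $1/m_x=x+O(1)$ uniformly on $T$ as $x\to\infty$, we get $I(x)\le\beta x^2/(4k)+O(x)$. On the other hand, take $\theta^2=x/\max\sigma^2$ in \eqref{e:IG}, and bound the integral of the logarithm by Jensen's inequality. This gives $I^\Gs(x)\ge\beta x^2/(4\max\sigma^2)-O(x)$, and the claim follows.
\end{proof}

\appendix
\section{Appendix: Proof of Lemma \ref{l:bulk}}

\emph{The means.} By Assumption \ref{A1}, the entries have uniformly bounded moments of every order. We use Wigner's moment computation, and expand $\E(X_N^k)_{ii}$ over closed walks from $i$. Up to an error $O(N^{-1/2})$, the only walks that contribute cross each edge of a tree once in each direction, with pauses weighted by $d$. Splitting such a walk at its first return to $i$ gives the recursion \eqref{e:moments}. By \eqref{e:var} and the convergence of the types, we obtain $\max_i|\E(X_N^k)_{ii}-c_k(t_i)|\to0$. The measures $\mu_t$ are compactly supported and continuous in $t$, and $T$ is compact. So, for every bounded continuous $f$,
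\begin{equation}\label{e:mean}
\max_i\Big|\E f(X_N)_{ii}-\int f\,d\mu_{t_i}\Big|\to0 .
\end{equation}

\emph{Concentration.} We adapt the convexity argument of \cite{GZ}. Let $f$ be bounded, Lipschitz and non-decreasing, and let $\Phi$ be a primitive of $f$. For a diagonal matrix $U$ with diagonal entries $\pm1$ and for $b\in\R$, put
\[
\phi_U(b)=\frac1N\Tr\Phi(X_N+bU).
\]
As a function of $(a_{ij})_{i\le j}$, this is convex and Lipschitz with constant $\sqrt2\|f\|_\infty/N$.

Fix $\eps>0$. By Assumption \ref{A1}, there is $c>0$ such that $\E\exp(c|a_{ij}|^2\mathbf 1_{|a_{ij}|>M})\to1$ as $M\to\infty$, uniformly in $i,j,N$. For $M$ large, the sum $\sum_{i\le j}|a_{ij}|^2\mathbf 1_{|a_{ij}|>M}$ is therefore at most $\eps^2N^2$ in expectation, and also outside an event of probability $e^{-c\eps^2N^2/2}$. So truncating the entries at level $M$ changes $\phi_U(b)$ outside this event, and its mean, by at most $C\eps$.

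Talagrand's inequality \cite[Theorem 2.1.13]{Tao} states that a convex $1$-Lipschitz function of independent real or complex variables bounded by $M$ deviates from its mean by more than $\lambda$ with probability at most $Ce^{-c\lambda^2/M^2}$. We apply it to the truncated entries. For every $\eps>0$ we obtain
\[
\Pp\big[|\phi_U(b)-\E\phi_U(b)|>\eps\big]\le Ce^{-c_\eps N^2},
\]
uniformly in $U$ and $b$.

Now $\phi_U'(b)=N^{-1}\Tr Uf(X_N+bU)$. A Lipschitz function acts on self-adjoint matrices with the same Lipschitz constant for the Hilbert--Schmidt norm, so $\phi_U'$ is Lipschitz with constant $\|f'\|_\infty$. Thus $\phi'_U(0)$ is within $b\|f'\|_\infty$ of $(\phi_U(b)-\phi_U(0))/b$ for $b>0$. Taking $b$ small, we see that $\phi_U'(0)$ satisfies a concentration bound of the same form. A union bound over the $2^N$ matrices $U$, together with \eqref{e:mean}, gives for large $N$
\begin{equation}\label{e:conc}
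\Pp\Big[\frac1N\sum_i\Big|f(X_N)_{ii}-\int f\,d\mu_{t_i}\Big|>\eps\Big]\le e^{-c_\eps N^2}.
\end{equation}

\emph{The sets $\mathcal G_N$.} A smooth compactly supported function is a difference of two functions of the kind just considered, so it satisfies \eqref{e:conc}. Let $(f_k)$ be a uniformly dense sequence of such functions in $C_c(\R)$. Let $\mathcal G_N$ be the set of matrices for which the average in \eqref{e:conc} is at most $1/k_N$ for each of $f_1,\dots,f_{k_N}$. If $k_N\to\infty$ slowly enough, then $\Pp[X_N\notin\mathcal G_N]\le e^{-N^{3/2}}$ for large $N$. The required convergence then holds for all $f\in C_c(\R)$.

To extend it to a bounded continuous $f$, take $f_0\in C_c(\R)$ with $0\le f_0\le1$ and $f_0=1$ on $\supp\mu$. Then $ff_0\in C_c(\R)$ and $|(f-ff_0)(H)_{ii}|\le\|f\|_\infty(1-f_0(H)_{ii})$. The average of the last expression over $i$ tends to $0$ uniformly on $\mathcal G_N$. \qed

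\end{document}
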